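\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\m}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Doubling Algorithms and Return Probabilities of Fluid Queues: A Short Probabilistic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distribution of a fluid queue is expressed through a matrix $\Psi$ of first return probabilities, which is usually computed by a doubling algorithm. Bean, Nguyen and Poloni showed that the matrices in these algorithms are the transition probabilities of a Quasi-Birth-Death process with the same $\Psi$. We give a short proof of this result that starts from the definition of $\Psi$.

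The input of the algorithm, read as a table of rates, defines a flow on the integers. Once the sequence of phases is fixed, the return probabilities of this flow and of the fluid obey the same scalar recursion, so they are equal. The proof uses no Riccati equation, uniformization or spectral theory. It covers every admissible choice of the two parameters, and needs neither irreducibility nor stability.
\end{abstract}

\section{Introduction}

A fluid queue consists of a finite Markov chain $\varphi_t$, the \emph{phase}, and a \emph{level} that moves with slope $c_{\varphi_t}$ and is regulated at zero. Its stationary distribution was found by Rogers~\cite{roger94} and Asmussen~\cite{asmussen95}, among others. The essential ingredient is the matrix $\Psi$ that gives the phase in which an upward excursion of the level ends.

Ramaswami~\cite{ram99}, Ahn and Ramaswami~\cite{AhnR03}, and da Silva Soares and Latouche~\cite{soares02} obtained $\Psi$ from Quasi-Birth-Death processes (QBDs); Guo~\cite{guo06} treated Ramaswami's reduction algebraically. Greater efficiency is achieved by the doubling algorithms SDA~\cite{glx05}, SDA-ss~\cite{bmp} and ADDA~\cite{wwl}. Bini \emph{et al.}~\cite{bmp} recognized their iteration as Cyclic Reduction, and Nguyen and Poloni~\cite{NguP15} described the iterates as censored stochastic matrices. The algebraic proofs that the limit is $\Psi$ begin with the theorem that $\Psi$ is the minimal nonnegative solution of a Riccati equation. They continue with a Cayley transform and properties of M-matrices, and the critical and reducible cases take further work~\cite{chiang09,guo13}.

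Bean, Nguyen and Poloni~\cite{BNP} explained the algorithms probabilistically: the initial matrices define a QBD whose return matrix is $\Psi$, and each iteration censors every second level. The hard part is to identify the return matrix. They uniformize the ascent and the downward record process, regroup the resulting double series by interlacing two Poisson processes, build an auxiliary QBD from the new series, and reach the required QBD through a chain of equivalent ones.

In this paper, we replace all of these steps by one induction. An upward sojourn of the fluid followed by a downward one has the same net effect, in law, as a single sojourn of one kind or the other. Peaks can therefore be deleted one at a time, and this determines the return probabilities. The same rule, with the same weights, holds for a flow on the integers whose rates are the entries of the input of the algorithm.

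For exponential variables, the rule is the familiar memoryless race, which also underlies the gladiator game of Kaminsky \emph{et al.}~\cite{KLN,RSY}. The resulting recursion has the shape of the relation $DE=D+E$ of Derrida \emph{et al.}~\cite{DEHP}. Our integer flow is, up to a time change and a relabelling of levels, the QBD of~\cite{BNP} whenever the latter is defined. What we believe to be new is the comparison of the two flows along a fixed sequence of phases.

In Section~\ref{sec:sda}, we recall the algorithms and state the theorem. Section~\ref{sec:psi} contains the comparison. In Section~\ref{sec:qbd}, we read off the results of~\cite{BNP} on QBDs and their three series for $\Psi$, and in Section~\ref{sec:int} the meaning of the iterates. Section~\ref{sec:conclusion} concludes.

\section{Doubling algorithms}
\label{sec:sda}

Let $\varphi_t$ have generator $T$ on a finite set $\cS$, put $q_i:=-T_{ii}$, and let $X_t:=\int_0^t c_{\varphi_s}\,\mathrm{d}s$. As in~\cite{BNP}, all rates $c_i$ are nonzero. We split $\cS$ into $\cS_+$ and $\cS_-$ by the sign of $c_i$, and partition $T$ and $C:=\diag(c_i)$ conformally.

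For $i\in\cS_+$ and $j\in\cS_-$, the entry $\Psi_{ij}$ is the probability, given $\varphi_0=i$, that $X$ returns to $0$ and that its first return occurs in phase $j$. Exchanging $\cS_+$ and $\cS_-$ defines $\widehat\Psi$.

\medskip\noindent\textbf{Initial values.} Choose $\alpha,\beta\ge0$ such that
\begin{equation}\label{eq:range}
h:=\alpha+\beta>0,\qquad \alpha q_i\le |c_i|\quad(i\in\cS_-),\qquad \beta q_i\le c_i\quad(i\in\cS_+).
\end{equation}
SDA has $\alpha=\beta$, SDA-ss has $\alpha=0$, and ADDA takes both parameters as large as possible. Set
\[
Q:=\m{C_+-\alpha T_{++}&-\beta T_{+-}\\-\alpha T_{-+}&|C_-|-\beta T_{--}},\qquad
R:=\m{C_++\beta T_{++}&\alpha T_{+-}\\ \beta T_{-+}&|C_-|+\alpha T_{--}}.
\]
Then $R\ge0$, $Q_{ii}=R_{ii}+hq_i>0$ and $Q\one=R\one$. The algorithm starts from
\[
\m{E_0&G_0\\H_0&F_0}:=Q^{-1}R.
\]

\noindent\textbf{Iterations.} For $k\ge0$,
\begin{equation}\label{eq:sda}
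\begin{aligned}
E_{k+1}&:=E_k(I-G_kH_k)^{-1}E_k, & G_{k+1}&:=G_k+E_k(I-G_kH_k)^{-1}G_kF_k,\\
F_{k+1}&:=F_k(I-H_kG_k)^{-1}F_k, & H_{k+1}&:=H_k+F_k(I-H_kG_k)^{-1}H_kE_k.
\end{aligned}
\end{equation}

A QBD with blocks $L_{-1},L_0,L_1$ is a Markov chain $\{Y_n,\kappa_n\}$ on $\mathbb{Z}\times\cS$ that moves from $(y,i)$ to $(y+\delta,j)$ with probability $(L_\delta)_{ij}$. Its \emph{$\GG$-matrix} holds the probabilities of first passage to the level below, by initial and final phase. Its \emph{mid-level process} is recorded at time $0$ and at each change of $Y$; it equals $(Y-\frac12,\kappa)$ if $\kappa\in\cS_+$ and $(Y+\frac12,\kappa)$ if $\kappa\in\cS_-$. Finally, let
\begin{equation}\label{eq:UW}
U:=|C_-|^{-1}(T_{--}+T_{-+}\Psi),\qquad W:=(I-\beta U)^{-1}(I+\alpha U).
\end{equation}
Since $\Psi$ is substochastic, $U$ is a subgenerator, so $(I-\beta U)^{-1}$ exists and is substochastic.

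\begin{theorem}\label{thm:main}
Let $\alpha,\beta$ satisfy~\eqref{eq:range}.
\begin{enumerate}
\item[(a)] The matrix $Q$ is nonsingular, and
\begin{equation}\label{eq:D}
D_{-1}:=\m{0&0\\0&F_0},\qquad D_0:=\m{0&G_0\\H_0&0},\qquad D_1:=\m{E_0&0\\0&0}
\end{equation}
are the blocks of a QBD. Its matrices of first return to the initial level are $\Psi$ from $\cS_+$ and $\widehat\Psi$ from $\cS_-$. Its $\GG$-matrix is $\left[\begin{smallmatrix}0&\Psi W\\0&W\end{smallmatrix}\right]$.

\item[(b)] For any diagonal matrix $\Gamma$ with $0<\Gamma_{ii}\le 1/Q_{ii}$, the QBD with blocks
\begin{equation}\label{eq:L}
L_{-1}:=\Gamma R\m{0&0\\0&I},\qquad L_0:=I-\Gamma Q,\qquad L_1:=\Gamma R\m{I&0\\0&0}
\end{equation}
has $\GG$-matrix $\left[\begin{smallmatrix}0&\Psi\\0&W\end{smallmatrix}\right]$, and its mid-level process is the QBD~\eqref{eq:D}.

\item[(c)] The inverses in~\eqref{eq:sda} exist. Start the QBD~\eqref{eq:D} at level $0$ in $\cS_+$. Then $E_k$ holds the probabilities of reaching level $2^k$ before returning to $0$, and $G_k$ those of returning to $0$ before reaching $2^k$, by initial and final phase. The same is true of $F_k$ and $H_k$, with $\cS_-$ and $-2^k$. Moreover,
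\[
G_k\uparrow\Psi,\qquad H_k\uparrow\widehat\Psi,\qquad \Psi-G_k=E_k\Psi W^{2^k}.
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Take unit rates, $\alpha=\mu^{-1}$ and $\beta=\lambda^{-1}$ with $\lambda,\mu\ge\max_iq_i$, and $\Gamma=\frac12I$. With $P_\lambda:=I+\lambda^{-1}T$, the blocks~\eqref{eq:L} become
\[
\frac12\m{0&P_{\mu+-}\\0&P_{\mu--}},\qquad
\frac12\m{P_{\mu++}&P_{\lambda+-}\\P_{\mu-+}&P_{\lambda--}},\qquad
\frac12\m{P_{\lambda++}&0\\P_{\lambda-+}&0},
\]
and (b) is the content of Theorems~4.7 and~5.1 of~\cite{BNP}. Setting $\alpha=0$ or $\beta=0$ gives the QBDs of their Theorems~4.5 and~4.6. The QBD of~\cite{AhnR03} has $\alpha=0$ and $\Gamma=\diag(I,\frac12I)$, and that of~\cite{soares02} has $\beta=0$ and $\Gamma=\diag(\frac12I,I)$.

The range~\eqref{eq:range} is wider than $\lambda,\mu\ge\max_iq_i$. The latter contains the parameters of ADDA only when they happen to be equal.
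\end{rem}

\section{The Matrix $\Psi$ on the Integers}
\label{sec:psi}

\subsection{The lattice flow}

Call the interval $[y,y+1]$, $y\in\mathbb{Z}$, \emph{cell} $y$. A state $(z,i)\in\mathbb{Z}\times\cS$ \emph{faces} the cell above $z$ if $i\in\cS_+$, and the cell below $z$ if $i\in\cS_-$. The \emph{lattice flow} $\{Z_t,\varphi_t\}$ is the continuous-time Markov chain with two kinds of transitions from a state that has phase $i$ and faces cell $y$:
\begin{itemize}
\item \emph{Step.} At rate $R_{ii}/h$, the level moves to the other end of the cell, and the phase is unchanged.
\item \emph{Switch.} At rate $T_{ij}$, the phase changes to $j\ne i$ and the level is set to $y+\varepsilon$. Here $\varepsilon$ is drawn independently, and equals $0$ with probability $\alpha/h$ and $1$ with probability $\beta/h$.
\end{itemize}
The phase has generator $T$, as in the fluid model.

For each phase $j$, one of the two states $(y,j)$ and $(y+1,j)$ faces cell $y$ and the other does not. We call them the \emph{entrance} and the \emph{exit} of the cell with phase $j$. The flow \emph{leaves} the cell when it reaches an exit.

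\begin{lem}\label{lem:cell}
The matrix $Q$ is nonsingular. From entrance $i$, the lattice flow leaves the cell almost surely, and does so at exit $j$ with probability $(Q^{-1}R)_{ij}$.
\end{lem}

\begin{proof}
By definition, the rate from entrance $i$ to entrance $j\ne i$ is $-Q_{ij}/h$, the rate to exit $j$ is $R_{ij}/h$, and the total rate is $Q_{ii}/h$. The claim is thus the formula for the absorption probabilities of a finite chain, provided that $Q$ is nonsingular. With $\Delta:=\diag(\alpha I,\beta I)$,
\[
\det(|C|^{-1}Q)=\det(I-|C|^{-1}T\Delta)=\det(I-\Delta|C|^{-1}T),
\]
and the last matrix is strictly diagonally dominant.
\end{proof}

\subsection{Deleting peaks}

Start the lattice flow at level $0$ in $\cS_+$. Its \emph{return} is its first visit to $\{0\}\times\cS_-$.

\begin{theorem}\label{thm:return}
Given the sequence $i_0,i_1,\dots$ of phases visited, the probability that the return occurs during the sojourn in $i_n$ is the same for the lattice flow as for the fluid. Hence the lattice flow returns with probability matrix $\Psi$.
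\end{theorem}

\begin{proof}
Condition on the sequence of phases, and suppose for now that none of them is absorbing. Put $r_i:=c_i/q_i$.

\textbf{Two walks.} In both models, we show that the return occurs in the first sojourn $n$ for which
\[
K_n:=\gamma_0+\varepsilon_1+\gamma_1+\dots+\varepsilon_n+\gamma_n
\]
is negative. The terms are independent, and the $\varepsilon_n$ are nonnegative and identically distributed. The law of $\gamma_n$ depends only on $i_n$, with $\gamma_n\ge0$ if $i_n\in\cS_+$ and $\gamma_n<0$ if $i_n\in\cS_-$.

For the fluid, $K_n$ is the level at the end of sojourn $n$, which is almost surely nonzero. Here $\varepsilon_n=0$, and $\gamma_n$ is $r_{i_n}$ times a standard exponential variable.

For the lattice flow, $K_n$ is the cell faced at the end of sojourn $n$, so that the next sojourn starts at level $K_n+\varepsilon_{n+1}$. If a sojourn starts at level $z$ and contains $\nu$ steps, it ends facing cell $z+\gamma$, where $\gamma=\nu$ in $\cS_+$ and $\gamma=-1-\nu$ in $\cS_-$. In the second case it visits the levels $z,z-1,\dots,z+\gamma+1$. For $z\ge0$, these include $0$ exactly when $z+\gamma<0$.

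\textbf{One identity.} For purely imaginary $u$, let $f:=\mathbb{E}\,e^{u\varepsilon}$, and let $g_i:=\mathbb{E}\,e^{u\gamma}$ for a sojourn in phase $i$. In both models there is a function $d$ of $u$, not depending on $i$, such that
\begin{equation}\label{eq:affine}
1/g_i=f+r_i\,d .
\end{equation}
For the fluid, $1/g_i=1-r_iu$. For the lattice flow, $\nu$ is geometric with ratio $R_{ii}/Q_{ii}$. Therefore $hq_i/g_i$ equals $Q_{ii}-R_{ii}e^u$ in $\cS_+$ and $Q_{ii}e^u-R_{ii}$ in $\cS_-$. Both expressions give
\[
\frac1{g_i}=\frac{\alpha+\beta e^u}{h}+r_i\,\frac{1-e^u}{h},
\]
whose first term is $f$.

Now take $i\in\cS_+$ and $j\in\cS_-$, and put $\theta:=r_i/(r_i-r_j)\in(0,1)$. Since $\theta r_j+(1-\theta)r_i=0$, Equation~\eqref{eq:affine} yields $f=\theta/g_j+(1-\theta)/g_i$, that is,
\begin{equation}\label{eq:peak}
g_i\,f\,g_j=\theta\,g_i+(1-\theta)\,g_j .
\end{equation}
Thus the sum $\gamma+\varepsilon+\gamma'$ over a peak $ij$ is distributed as the $\gamma$ of phase $i$ with probability $\theta$, and as that of phase $j$ otherwise. The weight $\theta$ is the same in both models.

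\textbf{Induction.} For any word $w=i_0\cdots i_n$ in the non-absorbing phases, let $p(w)$ be the probability that $K_0,\dots,K_n$ are all nonnegative. If $i_0\in\cS_-$, then $p(w)=0$. If all letters are in $\cS_+$, then $p(w)=1$.

Otherwise $w=v\,i\,j\,v'$, with $i\in\cS_+$ in some position $m$ and $j\in\cS_-$. The condition $K_m\ge0$ can be dropped: it is automatic if $m=0$, and follows from $K_{m-1}\ge0$ if $m>0$. The other conditions involve $\gamma_m$, $\varepsilon_{m+1}$ and $\gamma_{m+1}$ only through their sum. By~\eqref{eq:peak},
\[
p(v\,i\,j\,v')=\theta\,p(v\,i\,v')+(1-\theta)\,p(v\,j\,v').
\]
By induction on the length of $w$, the two models have the same function $p$. They therefore have the same probability $p(i_0\cdots i_{n-1})-p(i_0\cdots i_n)$ of returning in sojourn $n\ge1$.

If the sequence ends in an absorbing phase, this argument covers the earlier sojourns. A flow of either kind that has not yet returned then does so if and only if the absorbing phase is in $\cS_-$. Averaging over the sequence of phases gives the last assertion.
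\end{proof}

\begin{rem}\label{rem:reflect}
The map $z\mapsto-z$ turns the lattice flow of $(C,\alpha,\beta)$ into that of $(-C,\beta,\alpha)$. So the matrix of returns from below is $\widehat\Psi$.
\end{rem}

\section{From the Lattice Flow to QBDs}
\label{sec:qbd}

\subsection{Levels and cells}

Observe the lattice flow at time $0$ and whenever it leaves a cell. Recording its level gives one QBD, and recording the cell it faces gives the other. We write $(z,\pm)$ for $\{z\}\times\cS_\pm$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:cell}, the observed chain moves from $(z,+)$ to $(z+1,+)$ or $(z,-)$, with matrices $E_0$ and $G_0$. From $(z,-)$ it moves to $(z,+)$ or $(z-1,-)$, with matrices $H_0$ and $F_0$. It is therefore the QBD~\eqref{eq:D}. The return of the lattice flow is the first moment at which it faces cell $-1$. This moment is observed, and is the first return of the QBD to level $0$. Theorem~\ref{thm:return} and Remark~\ref{rem:reflect} now give $\Psi$ and $\widehat\Psi$.

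Let $V$ be the matrix of first passage from $(1,-)$ to $(0,-)$. A passage from $(1,+)$ to $(0,-)$ goes through $(1,-)$, so its matrix is $\Psi V$. Conditioning on the first exit from cell $0$, we obtain
\begin{equation}\label{eq:first}
Q\m{\Psi\\V}=R\m{\Psi V\\I}.
\end{equation}
The second block row is $(I-\beta U)V=I+\alpha U$. Hence $V=W$, and the $\GG$-matrix is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The blocks~\eqref{eq:L} are nonnegative, and their sum is stochastic because $Q\one=R\one$. Observed at its changes of level, this QBD moves up and down with matrices
\[
(I-L_0)^{-1}L_1=\m{E_0&0\\H_0&0},\qquad (I-L_0)^{-1}L_{-1}=\m{0&G_0\\0&F_0}.
\]
By Lemma~\ref{lem:cell}, so does the cell faced by the lattice flow, and we may identify $Y$ with that cell. A passage from cell $0$ to cell $-1$ starts in $(0,+)$ or $(1,-)$ and ends in $(0,-)$, which gives the blocks $\Psi$ and $W$. Finally, $Z=Y$ in $\cS_+$ and $Z=Y+1$ in $\cS_-$, so the mid-level is $Z-\frac12$.
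\end{proof}

\subsection{Series for $\Psi$}

The series from which the argument of~\cite{BNP} sets out are now consequences.

\begin{cor}
Assume unit rates. Let $\alpha,\beta\ge0$, not both zero, satisfy $I+\beta T_{++}\ge0$ and $I+\alpha U\ge0$, and put $A:=(I-\alpha T_{++})^{-1}(I+\beta T_{++})$. Then
\begin{equation}\label{eq:series}
\Psi=\sum_{m\ge0}A^m(I-\alpha T_{++})^{-1}T_{+-}(\alpha I+\beta W)W^m .
\end{equation}
\end{cor}

The choices $(\alpha,\beta)=(0,\lambda^{-1})$, $(\mu^{-1},0)$ and $(\mu^{-1},\lambda^{-1})$ are the three representations in~\cite[Theorem~3.1]{BNP}.

\begin{proof}
Under~\eqref{eq:range}, the first block row of~\eqref{eq:first} is
\[
\Psi(I-W)=(T_{++}\Psi+T_{+-})(\alpha I+\beta W).
\]
By~\eqref{eq:UW}, $\alpha I+\beta W=h(I-\beta U)^{-1}$ and $I-W=-hU(I-\beta U)^{-1}$. The row is thus equivalent to the Riccati equation $T_{+-}+T_{++}\Psi+\Psi U=0$, which is free of $\alpha$ and $\beta$. So it holds for the present parameters too. Rearranged, it reads
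\[
\Psi=(I-\alpha T_{++})^{-1}T_{+-}(\alpha I+\beta W)+A\Psi W.
\]
Iterating gives~\eqref{eq:series} with remainder $A^m\Psi W^m$, where $W$ is substochastic.

As in Lemma~\ref{lem:cell}, $A=Q_{++}^{-1}R_{++}$ holds the probabilities that the lattice flow crosses a cell before its phase leaves $\cS_+$. This involves only the rates out of $\cS_+$, which are still nonnegative. Hence each entry of $A^m\Psi\one$ is at most the probability that the phase does leave $\cS_+$, but only after $m$ cells have been crossed. This probability tends to zero.
\end{proof}

\section{Interpretation of the Iterates}
\label{sec:int}

The \emph{strip} $[0,\ell]$ consists of the states that face one of the cells $0,\dots,\ell-1$. Its entrances are $(0,+)$ and $(\ell,-)$, and its exits are $(\ell,+)$ and $(0,-)$.

\begin{lem}\label{lem:strip}
The lattice flow leaves every strip almost surely.
\end{lem}

\begin{proof}
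Otherwise the strip contains a closed set of states. By reflection, we may assume $\beta>0$. A state with phase in $\cS_+$ can raise its level, by a step or by a switch with $\varepsilon=1$. So the highest states of the closed set have their phases in $\cS_-$. A switch with $\varepsilon=1$ from one of them keeps the level, so these phases form a closed set for $T$. But a flow whose phase stays in $\cS_-$ leaves every cell downwards, and so it leaves the strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We show that $\left[\begin{smallmatrix}E_k&G_k\\H_k&F_k\end{smallmatrix}\right]$ is the matrix of probabilities from the entrances to the exits of the strip $[0,2^k]$. For the observed chain~\eqref{eq:D}, this is the stated interpretation. The case $k=0$ is Lemma~\ref{lem:cell}.

The inductive step is the usual censoring argument~\cite{bmr,NguP15,BNP}. Put $\ell=2^k$ and cut $[0,2\ell]$ into two halves. A round trip from $(\ell,+)$ through $(\ell,-)$ back to $(\ell,+)$, inside the strip, has matrix $G_kH_k$. By Lemma~\ref{lem:strip}, $(G_kH_k)^m\to0$, so that $\sum_m(G_kH_k)^m=(I-G_kH_k)^{-1}$.

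From $(0,+)$, the flow either exits at once from the lower half at $(0,-)$, with matrix $G_k$, or reaches $(\ell,+)$, with matrix $E_k$. In the second case it makes some number of round trips, and then exits at the top with matrix $E_k$ or at the bottom with matrix $G_kF_k$. This gives $E_{k+1}$ and $G_{k+1}$ in~\eqref{eq:sda}. Reflection gives $F_{k+1}$ and $H_{k+1}$.

A path that returns is bounded until its return, so $G_k\uparrow\Psi$ and $H_k\uparrow\widehat\Psi$ by~(a). The returning paths that $G_k$ omits go to $(2^k,+)$, come back to $(2^k,-)$, and then descend $2^k$ levels. Their matrix is $E_k\Psi W^{2^k}$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:strip} also gives $E_k\one=\one-G_k\one$. Hence $E_k\to0$ exactly when $\Psi$ is stochastic, and likewise $F_k\to0$ exactly when $\widehat\Psi$ is stochastic.
\end{rem}

\section{Conclusions}
\label{sec:conclusion}

The link between a fluid queue and its doubling algorithms comes down to the scalar identity~\eqref{eq:affine}. Two features of the resulting proof are worth noting.
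\begin{itemize}
\item It imports no theory of fluid queues or QBDs. An algebraic proof has to show that two matrix equations single out the same solution, and it relies on theorems that identify the return probabilities as minimal solutions. Here the probabilities are compared directly, and the Riccati equation is a by-product.
\item It proves more than the equality of two matrices. By Theorem~\ref{thm:return}, the whole sequence of phases visited in a busy period has the same law for the fluid and for the lattice flow.
\end{itemize}
We have not revisited the rates of convergence, which are established in~\cite{bmp,chiang09,glx05,wwl}, or the supplementary results on expected numbers of visits in~\cite[Section~5.3]{BNP}.

\end{document}
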